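# Coherence, reversibility and recurrence: dominating countably many conditional forecasts

Claude

*Autonomous unpublished manuscript*

**Abstract.** A forecaster gives forecasts conditional on countably many events, each state lying in a bounded number of them, and is charged the sum of the scores. We determine when no rival does better. Under a tightness condition, the forecasts are undominated if and only if they come from a well-ordered sequence of σ-finite measures, each of which drives a recurrent Markov chain. The conditional distributions may be merely finitely additive, and the conditioning events may be null. One symmetric matrix decides the question: its Green function detects dominance, and its norm detects uniform dominance. For example, the fair lottery on $\mathbb Z^d$, scored on pairs of neighbors, is coherent and conglomerable for every $d$, but is dominated exactly when $d\ge3$.

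*AMS subject classifications.* Primary 62A01, 62C15; secondary 60J10.

*Key words.* Proper scoring rule, coherence, dominance, conglomerability, finite additivity, recurrence.

## 1. Introduction

De Finetti (1974) proved that finitely many forecasts escape dominance under Brier score exactly when they are expectations. The result extends to other strictly proper scoring rules (Predd et al., 2009) and to finitely many conditional forecasts (Gilio and Sanfilippo, 2011). Schervish, Seidenfeld and Kadane (2014), called SSK below, asked how much of it survives when countably many scores are added, and whether dominance then forces countable additivity. Their results on conditional forecasts concern one partition and dominance by a uniform margin. In that setting nonconglomerability is the only obstruction. Later dominance theorems for infinite collections, such as those of Kelley (2023) and Nielsen (2023), concern unconditional forecasts.

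We characterize the undominated forecasts given countably many *overlapping* events. The forecasts define a Markov chain: draw a state from the forecast given the current event, and then choose at random an event containing that state. Theorem 1 says that the forecasts are undominated exactly when the events fall into well-ordered layers, on each of which this chain is reversible and recurrent. Reversibility is the familiar requirement of coherence. Well-ordering and recurrence cannot be seen in any finite subcollection. Theorem 2 gives a spectral test for uniform dominance, and Theorem 3 identifies the minimal complete class under the logarithmic score.

The link between admissibility and recurrence was discovered by Brown (1971) for a normal mean and extended by Johnstone (1984) to a Poisson mean. Eaton (1992) showed that recurrence of a chain like ours is sufficient for a formal Bayes rule to be almost admissible in quadratically regular problems. See also Hobert and Robert (1999) and Takanashi and McAlinn (2023). Those criteria are formulated in terms of a prior, and they compare risk functions. Here losses are compared state by state and no prior is assumed. Its existence is part of the conclusion.

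## 2. Results of de Finetti and of SSK

### 2.1. Dominance

Let $\Omega$ be a set of states with a σ-field of events. A *variable* is a bounded measurable real function, and events are identified with their indicators. A *probability* need only be finitely additive, and the same symbol denotes its expectation.

**Definition 1.** A loss $O'$ *weakly dominates* a loss $O$ if $O'\le O$ in every state and $O'<O$ in some state. It *simply dominates* $O$ if $O'<O$ in every state. It *uniformly dominates* $O$ if $O'\le O-\varepsilon$ in every state, for some $\varepsilon>0$.

### 2.2. Conditional forecasts and coherence

**Definition 2.** A *system* is a countable family $\{(H_j,P_j):j\in J\}$ of events and probabilities with $P_j(H_j)=1$. We require that, for some integer $n$, each state lies in at least one and at most $n$ of the $H_j$.

The forecast of $X$ given $H_j$ is $P_j(X)$, and it is scored only if $H_j$ occurs. Any finite number of countable partitions gives such a family of events. We assume no relation among the $P_j$.

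De Finetti's first criterion of coherence forbids a finite sum of fair bets from being uniformly positive. The countable analogue of such a sum is

$$Y=\sum_{j}H_j\,[X_j-P_j(X_j)],\qquad \sup_{j,\omega}|X_j(\omega)|<\infty. \tag{1}$$

**Definition 3.** A probability $P$ satisfies the *law of total previsions* for the system if $P(Y)=0$ for every $Y$ of the form (1).

For one partition this is equivalent to conglomerability for bounded variables (Dubins, 1975). For several partitions it is conglomerability in each.

De Finetti's second criterion forbids dominance of a finite sum of scores. SSK add the scores for an unconditional forecast and for the forecasts given the cells of one partition. Their Theorem 3 shows that the law of total previsions excludes uniform dominance. Their Theorem 2 shows, under a condition on the scoring rules, that nonconglomerability produces it.

## 3. Background on strictly proper scoring rules

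Following Savage (1971) and SSK, consider the rules

$$g(x,q)=\int_q^x(x-v)f(v)\,dv, \tag{2}$$

where $f$ is positive and locally integrable. Brier score has $f=2$. The gain from reporting $q$ in place of $p$ is

$$g(X,p)-g(X,q)=a(X-p)-\psi,\qquad a=\int_p^qf(v)\,dv,\quad \psi=\int_p^q(v-p)f(v)\,dv. \tag{3}$$

Thus a change of report is a bet with stake $a$ and fee $\psi$, and the fee is positive if $q\ne p$. Comparing $v-p$ with $\int_p^vf$ gives

$$\psi\ge a^2/(2U)\ \text{ if } f\le U,\qquad \psi\le Ua^2/2\ \text{ if } f\ge1/U. \tag{4}$$

We also allow several variables to be forecast given one event.

**Definition 4.** A *scoring scheme* specifies, for each $j$, a set of reports, a variable $L_j(\cdot,q)$ giving the loss of each report $q$, and the forecaster's report $p_j$. The total score is $\sum_jH_jL_j(\cdot,p_j)$. A *rival* is a different list of reports $(q_j)$, and its *advantages* are $D_j=L_j(\cdot,p_j)-L_j(\cdot,q_j)$. The scheme is *regular* if there is a $C>0$ such that, whenever $q_j\ne p_j$,

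$$P_j(D_j)<0\qquad\text{and}\qquad \operatorname{Var}_j(D_j)\le -C\,P_j(D_j). \tag{5}$$

Here $\operatorname{Var}_j$ is variance under $P_j$. The first inequality is strict propriety. The second is a form of the Bernstein condition of Bartlett and Mendelson (2006).

**Lemma 1.** *Let $p_j=P_j(X_j)$ be scored by a rule (2) with density $f_j$. If $f_j(v)\operatorname{Var}_j(X_j)$ is bounded in $j$ and $v$, the scheme is regular. In particular, Brier score is regular when the conditional variances are bounded.*

Auxiliary lemmas are in Appendix A. The results stated in the text are proved in Appendix B.

## 4. Extensions to overlapping conditioning events

### 4.1. A Markov chain and a matrix

The *pattern* of a state $\omega$ is $S(\omega)=\{j:\omega\in H_j\}$. Let $\Omega_S$ be the set of states with pattern $S$. These sets form a countable partition of $\Omega$. For $I\subseteq J$ put $N_I(\omega)=|S(\omega)\cap I|$.

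**Definition 5.** A system is *tight* if

$$\sum_SP_j(\Omega_S)=1\quad\text{for every } j. \tag{6}$$

Tightness holds if each $P_j$ is countably additive. It also holds, for arbitrary $P_j$, if each $H_j$ meets only finitely many of the other events. It implies that $P_j(X)=\sum_SP_j(\Omega_SX)$ for every variable $X$.

For $i,j\in I\subseteq J$, define

$$T_I(i,j)=\sum_{S\ni i,j}\frac{P_i(\Omega_S)}{|S\cap I|}. \tag{7}$$

This is the chain of Section 1, run with the events in $I$. Its rows sum to at most 1, and to exactly 1 in a tight system.

Next, let $\rho_S(i,j)$ be the infimum of $\sum_B\sqrt{P_i(B)P_j(B)}$ over finite measurable partitions of $\Omega_S$. By the Cauchy–Schwarz inequality, refining a partition cannot increase this sum. The *affinity matrix* and its *Green function* are

$$M_I(i,j)=\sum_{S\ni i,j}\frac{\rho_S(i,j)}{|S\cap I|},\qquad G_I=\sum_{k=0}^\infty M_I^k. \tag{8}$$

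We omit the subscript when $I=J$. The matrix $M_I$ is symmetric, and its norm on $\ell^2(I)$ is at most 1 (Lemma 3). If $\Omega$ is countable and $P_j$ is given by a probability vector $p_j$, then

$$M(i,j)=\sum_{\omega\in H_i\cap H_j}\frac{\sqrt{p_i(\omega)p_j(\omega)}}{N(\omega)}. \tag{9}$$

**Definition 6.** A nonempty set $E\subseteq J$ is a *recurrent block* if $T_E$ is irreducible and recurrent, and there are numbers $m_j>0$ such that

$$m_iP_i(B)=m_jP_j(B)\quad\text{for all } i,j\in E \text{ and all events } B\subseteq H_i\cap H_j. \tag{10}$$

Condition (10) says that $P_j=\nu(\cdot\mid H_j)$ for a single finitely additive measure $\nu$ with $\nu(H_j)=m_j$. As in Rényi (1955), the total mass may be infinite. The condition makes $T_E$ reversible. Hobert and Casella (1998) study this kind of compatibility for Gibbs samplers.

### 4.2. Dominance for countably many conditional forecasts

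**Theorem 1.** *For a tight system the following are equivalent.*

**(1.1)** *Whenever the variables $X_j$ satisfy $\operatorname{Var}_j(X_j)\le1$, the forecasts $P_j(X_j)$ are not weakly dominated in total Brier score.*

**(1.2)** *Under every regular scheme, every rival has a strictly larger total score in some state.*

**(1.3)** *Every nonempty $I\subseteq J$ contains an index $j$ with $\sum_kM_I^k(j,j)=\infty$.*

**(1.4)** *$J$ can be partitioned into recurrent blocks $E_\alpha$, indexed by the elements of a countable ordinal, so that $P_i(H_j)=0$ whenever $i\in E_\alpha$, $j\in E_\beta$ and $\alpha<\beta$.*

When $J$ is finite, recurrence and well-ordering are automatic. Then (1.4) is the usual representation of coherent conditional probabilities by layers (Coletti and Scozzafava, 2002), which is related to the stepwise Bayes rules of Brown (1981). Section 5 shows that recurrence is a real restriction when $J$ is infinite. The first example shows the same for well-ordering.

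**Example 1.** Let $\Omega=\{1,2,\dots\}$ and $H_j=\{j,j+1\}$. If $P_j$ is the point mass at $j$, the blocks $\{1\},\{2\},\dots$ satisfy (1.4). Suppose instead that $P_j$ is the point mass at $j+1$. Every finite subcollection still has a representation by layers, but the whole collection has no first layer. Forecast the event $\{j\}$ given $H_j$. Under Brier score, the rival forecasts $1/2$ beat the forecasts $0$ by at least $3/4-1/4$ in every state.

**Example 2.** Some bound on the variances in (1.1) is needed even for countably additive probabilities. Keep the events of Example 1, and let $P_j=\nu(\cdot\mid H_j)$ for a strictly positive probability vector $\nu$. Put $X_j(j)=j/\nu(j)$ and $X_j(j+1)=-j/\nu(j+1)$. Then $P_j(X_j)=0$, while $\sum_jH_jX_j=1/\nu\ge1$. The rival forecasts $1/2$ gain at least $1/2$ in every state.

### 4.3. Uniform dominance and the law of total previsions

**Theorem 2.** *For any system the following are equivalent.*

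**(2.1)** *For some variables with $|X_j|\le1$, the forecasts are uniformly dominated in total Brier score.*

**(2.2)** *The forecasts are uniformly dominated under some regular scheme.*

**(2.3)** *Some sum of fair bets (1) has a positive infimum.*

**(2.4)** *No probability satisfies the law of total previsions for the system.*

*If the system is tight, they are also equivalent to*

**(2.5)** $\|M\|<1$.

The equivalence of (2.3) and (2.4) is the separation argument of Heath and Sudderth (1978). The main addition is (2.5), which can be computed from the forecasts alone.

Unconditional forecasts can now be included, with no assumption of tightness on them.

**Corollary 1.** *Enlarge a tight system by the pair $(\Omega,P)$, where $P$ is any probability. For the enlarged system, each of (1.1) and (1.2) holds if and only if the original system satisfies (1.4) and $P$ satisfies the law of total previsions for it. If $P$ violates that law, the enlarged system satisfies (2.1).*

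A single partition is tight, and each cell is a recurrent block by itself. So, for bounded variables and Brier score, Corollary 1 contains the dichotomy in Theorems 2 and 3 of SSK. It also strengthens their positive conclusion from uniform to weak dominance.

**Example 3.** Tightness cannot be omitted from Theorem 1. Let $\Omega=\{1,2,\dots\}$ and $H_j=\{j\}$, and add $(\Omega,P)$ with $P(\{j\})=2^{-j-1}$. The enlarged system satisfies (1.2) by Corollary 1. Its matrix $T$ is irreducible and has a row with sum $1/2$. The first paragraph of the proof of Lemma 4 then shows that (1.3) fails.

### 4.4. One fixed scoring rule

Theorem 1 ranges over all choices of variables. On a countable state space a single choice is enough.

Suppose that $\Omega$ is countable, that all its subsets are events, and that each $P_j$ is a probability vector $p_j$, strictly positive on $H_j$. Call the system *connected* if any two of its events are joined by a finite chain of overlapping events. Consider two ways of scoring.

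* **(L)** The loss given $H_j$ is $-\log p_j(\omega)$. A rival may report any nonnegative vectors with sums at most 1.
* **(B)** There is a $\delta>0$ with $p_j(\omega)\ge\delta$ whenever $\omega\in H_j$. Each event $\{\eta\}\subseteq H_j$ is forecast given $H_j$ and scored by a rule (2). All the densities lie between $1/U$ and $U$, for some $U$.

Brier score is a case of (B). Under (L) nothing is lost by assuming that $p_j$ sums to 1, since a vector with a smaller sum is improved by rescaling.

**Theorem 3.** *Let a connected system of this kind be scored by (L) or (B).*

**(3.1)** *If $J$ is a recurrent block, every rival has a strictly larger total score in some state. Otherwise the forecasts are simply dominated. The first case holds if and only if $\sum_kM^k(j,j)=\infty$ for one, and then for every, $j$.*

**(3.2)** *The forecasts are uniformly dominated if and only if $\|M\|<1$.*

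**(3.3)** *Under (L), dominated forecasts are simply dominated by a system for which $J$ is a recurrent block.*

So the recurrent Rényi systems form the minimal complete class for the logarithmic score. In this setting $T$ is recurrent if and only if the accompanying chain of states is. Indeed, if an event is chosen infinitely often, then almost surely each of its states is visited infinitely often, and conversely.

**Example 4.** The bound $\delta$ cannot be omitted from (B). Use the events of Example 1, with $\nu(j)=j^2$ for even $j$ and $\nu(j)=j^4$ for odd $j$. The chain of states has conductances $c_j=\nu(j)\nu(j+1)/\nu(H_j)\asymp j^2$, so it is transient.

Under Brier score, a rival loses nothing by reporting probability vectors. Let it change $p_j(j)$ by $h_j\in[-1,1]$, and suppose that it is at least as good in every state. Adding its advantages in states $1,\dots,l$ with weights $\nu$ gives
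$$2c_lh_l\ge Z_l:=\sum_{j<l}\nu(H_j)h_j^2 .$$
Since $\nu(H_l)\asymp c_l^2$, it follows that $Z_{l+1}\ge Z_l+\kappa Z_l^2$ for some $\kappa>0$. If some $h_j\ne0$, then $Z_l$ grows faster than any power of $l$, contradicting $Z_l\le 2c_l$. The forecasts are therefore not weakly dominated.

## 5. Fair lotteries

De Finetti defended finite additivity partly because it permits a fair lottery on a countable set. Take the tickets to be the vertices of a graph. Given that the winner is one of the two ends of an edge, the forecaster assigns probability $1/2$ to each end. These forecasts satisfy (10), with $\nu$ equal to counting measure.

**Corollary 2.** *Let the graph be a Cayley graph of an infinite finitely generated group $\Gamma$, and score the lottery by (L) or (B).*

(i) *If $\Gamma$ has a subgroup of finite index isomorphic to $\mathbb Z$ or $\mathbb Z^2$, the forecasts are not weakly dominated.*

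(ii) *For every other amenable group, they are simply dominated but not uniformly dominated.*

(iii) *If $\Gamma$ is not amenable, they are uniformly dominated.*

**Example 5.** The edges of $\mathbb Z^d$ form $2d$ partitions into pairs. By Corollary 2 and Theorem 3, $\|M\|=1$. By Theorem 2, some probability is conglomerable in all these partitions, and no sum of bets (1) is uniformly positive. Yet for $d\ge3$ a rival does strictly better whichever ticket wins.

Under (L) such a rival is easy to write down. Let $W$ be the transition matrix of simple random walk, and let $h=\sum_kW^ku$ for a positive summable $u$. Then $h$ is finite and $Wh<h$. Within each edge, make the probabilities proportional to $h$. By Jensen's inequality the total advantage at $\omega$ is at least
$$-2d\log\frac{h(\omega)+Wh(\omega)}{2h(\omega)}>0 .$$
This is the superharmonic shrinkage of Stein (1981) and Komaki (2006), appearing in a problem with no sampling model.

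## 6. Summary

In the setting of Theorem 3 there are four possibilities.

* If $\|M\|<1$, the forecasts are uniformly dominated, and no probability satisfies the law of total previsions for them.
* If $\|M\|=1$ and $G$ is finite, some probability satisfies that law, but the forecasts are simply dominated. Here the countable betting criterion accepts forecasts that scoring rejects.
* If $G$ is infinite and the measure $\nu$ is infinite, the forecasts are undominated, although no countably additive probability agrees with them. Indeed, if $P(\{\omega\})=p_j(\omega)P(H_j)$ whenever $\omega\in H_j$, then $P(\{\omega\})/\nu(\omega)$ is constant by connectedness, and so is zero.
* If the forecasts come from a finite measure, they are the conditional probabilities of a countably additive probability, and they are undominated.

Thus even weak dominance does not force countable additivity on a given family of conditioning events. In this setting, the merely finitely additive forecasts that survive are exactly those whose chain is reversible and null recurrent.

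The results have limits. We have not treated unbounded variables, or states that lie in arbitrarily many conditioning events. For systems that are not tight, we have characterized uniform dominance in general, but weak dominance only in the case of Corollary 1. For an arbitrary fixed list of variables, we have no explicit test to offer in place of the abstract admissibility condition of Stein (1955).

## Appendix A. The affinity matrix

The proofs use three classical tools: Schur's test, Kolmogorov's cycle criterion, and the connection between Hardy inequalities and Green functions (see Keller, Pinchover and Pogorzelski, 2020). Entrywise geometric means of transition matrices also appear in Daskalakis, Dikkala and Gravin (2018).

### A.1. Bounding the advantages

**Lemma 2.** *Let $D_j$ be the advantages of a rival under a regular scheme or under (L). There are $m,K>0$ such that $D_j'=\max\{-m,\min(D_j,nm)\}$ and $s_j'=-P_j(D_j')$ satisfy*

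$$\sum_jH_jD_j'\ge\min\Big\{m,\sum_jH_jD_j\Big\},\qquad |D_j'|\le K,\qquad P_j(D_j'^2)\le Ks_j'. \tag{11}$$

*Moreover, $s_j'>0$ if $q_j\ne p_j$, and $D_j'=0$ otherwise.*

*Proof.* If some term of $\sum_jH_jD_j$ is at least $nm$, the clipped sum is at least $nm-(n-1)m=m$. Otherwise clipping lowers no term. This gives the first inequality.

For a regular scheme take $m=80nC$ and $K=8n^2m$. Fix $j$ with $q_j\ne p_j$. Put $s=-P_j(D_j)>0$ and $Z=D_j+s$, so that $P_j(Z^2)\le Cs$.

If $s\le m/2$, then
$$D_j'\le D_j+(-Z-m/2)^+\le D_j+Z^2/(2m).$$
Hence $s_j'\ge s/2$, and $P_j(D_j'^2)\le Cs+s^2\le ms\le2ms_j'$.

If $s>m/2$, Chebyshev's inequality gives $P_j(Z>s/2)\le 4C/s\le1/(10n)$. Off this event, $D_j'\le-m/4$. Therefore
$$s_j'\ge\frac m4-\frac{nm+m/4}{10n}\ge\frac m8,$$
and $P_j(D_j'^2)\le n^2m^2\le Ks_j'$.

Under (L) take $m=2$. Here $D_j=\log(q_j/p_j)$, so $P_j(e^{D_j})\le1$. We claim that
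$$e^{D_j}-1\ge D_j'+\tfrac12e^{-2}D_j'^2 .$$
If $D_j\ge-2$, this follows from $D_j\ge D_j'\ge-2$ and Taylor's theorem. If $D_j<-2$, the right side is less than $-1$. Taking expectations proves (11) with $K=\max(2n,2e^2)$. Since $p_j$ is strictly positive, $s'_j>0$ when $q_j\ne p_j$. ∎

### A.2. A successful rival bounds the Green function

**Lemma 3.** *For any system and any nonempty $I\subseteq J$, $\|M_I\|\le1$. Suppose that variables $D_j$, $j\in I$, satisfy $|D_j|\le K$ and $P_j(D_j^2)\le Ks_j$, where $s_j=-P_j(D_j)$. Suppose also that $\sum_{j\in I}H_jD_j\ge\varepsilon N_I$, with $\varepsilon\ge0$. Then*
$$\|M_I\|\le1-\frac{\varepsilon}{4K},\qquad G_I(o,o)\le\frac{8K}{s_o}\quad\text{whenever } s_o>0 .$$

*Proof.* Put $t=1/(4K)$ and $r_j=1/(1-tD_j)$. In each state with $N_I>0$, the average of $1/r_j$ over $j\in S(\omega)\cap I$ is at most $1-t\varepsilon$. Also $r_j\le1+tD_j+2t^2D_j^2$, so $P_j(r_j)\le1-ts_j/2$.

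For a positive simple function $R$, partitioning by its level sets and applying Cauchy–Schwarz gives
$$\rho_S(i,j)^2\le P_i(\Omega_SR)\,P_j(\Omega_S/R).$$
By uniform approximation this also holds for $R=r_i/r_j$. Thus, for any nonnegative $b\in\ell^2(I)$,
$$2b_ib_j\rho_S(i,j)\le b_i^2P_i(\Omega_Sr_i/r_j)+b_j^2P_j(\Omega_Sr_j/r_i).$$
Divide by $2|S\cap I|$ and sum over $S$ and $i,j\in S\cap I$. Since $\sum_SP_i(\Omega_Sr_i)\le P_i(r_i)$, we obtain

$$\langle b,M_Ib\rangle\le(1-t\varepsilon)\sum_{i\in I}(1-ts_i/2)\,b_i^2. \tag{12}$$

The matrix $M_I$ is symmetric with nonnegative entries, and $s_i\ge0$. So (12) gives the stated bound on the norm. The choice $D_j=0$ gives $\|M_I\|\le1$.

For $0<z<1$, let $b=\sum_kz^kM_I^ke_o$, where $e_o$ is the unit vector at $o$. Then $b-zM_Ib=e_o$. By (12),
$$b_o=\|b\|^2-z\langle b,M_Ib\rangle\ge ts_ob_o^2/2 .$$
Hence $b_o\le8K/s_o$. Let $z\uparrow1$. ∎

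### A.3. The meaning of an infinite Green function

**Lemma 4.** *In a tight system, $G_I(o,o)=\infty$ if and only if $o$ belongs to a recurrent block $E\subseteq I$ with $P_i(H_j)=0$ for all $i\in E$ and $j\in I\setminus E$.*

*Proof.* Within this proof write $M=M_I$ and $T=T_I$. Choose any finite partition of each $\Omega_S$. Summing over the resulting cells $B\subseteq H_i\cap H_j$,

$$M(i,j)\le\sum_B\frac{\sqrt{P_i(B)P_j(B)}}{N_I(B)}\le\sqrt{T(i,j)T(j,i)}. \tag{13}$$

For a path $\gamma$, let $M(\gamma)$ and $T(\gamma)$ be the products of the entries along it, and let $\bar\gamma$ be its reversal. A *loop* is a path from $o$ that ends at its first return to $o$. Put $F=\sum_\gamma M(\gamma)$, summed over loops, so that $G_I(o,o)=\sum_{k\ge0}F^k$. By (13),
$$M(\gamma)\le\sqrt{T(\gamma)T(\bar\gamma)}\le\tfrac12[T(\gamma)+T(\bar\gamma)].$$
Therefore $F\le\sum_\gamma T(\gamma)\le1$. If $G_I(o,o)=\infty$, all these inequalities are equalities. So $o$ is recurrent for $T$, and $M(\gamma)=T(\gamma)=T(\bar\gamma)$ for every loop. Tightness has not been used so far.

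Let $E$ be the closed recurrent class of $o$. For $i\in E$ and $j\in I\setminus E$, the equation $T(i,j)=0$ and tightness give $P_i(H_j)=0$. Consequently $T$ restricted to $E$ equals $T_E$.

If $i\in E$ and $T(i,j)>0$, the step $(i,j)$ occurs in a loop with $T(\gamma)>0$. Hence $T(j,i)>0$, and both inequalities in (13) are equalities, for every choice of partitions.

For $j\in E$ define $m_j=T(\gamma)/T(\bar\gamma)$, where $\gamma$ is any path from $o$ to $j$ with $T(\gamma)>0$. The value does not depend on $\gamma$, because one such path followed by the reversal of another is a concatenation of loops. It follows that $m_iT(i,j)=m_jT(j,i)$.

When $T(i,j)>0$, equality in the Cauchy–Schwarz step of (13) makes the vectors $(P_i(B))_B$ and $(P_j(B))_B$ proportional. Their ratio is $T(i,j)/T(j,i)=m_j/m_i$. Since the partitions are arbitrary, (10) holds for events contained in a single $\Omega_S$. By tightness it holds for all events in $H_i\cap H_j$. When $T(i,j)=0$, both sides of (10) vanish. So $E$ is a recurrent block.

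Conversely, for a block as in the statement, (10) gives $M(i,j)=\sqrt{m_i/m_j}\,T_E(i,j)$ on $E$. Hence $M^k(o,o)\ge T_E^k(o,o)$, and recurrence gives $G_I(o,o)=\infty$. ∎

### A.4. A finite Green function yields bets

**Lemma 5.** *If $G_I(j,j)<\infty$ for every $j\in I$, there is a finite, strictly positive vector $b$ with $(M_Ib)_j<b_j$ for every $j$. If $\|M_I\|<z<1$, there is one with $M_Ib\le zb$.*

*Proof.* In each connected component of the graph $\{M_I>0\}$, choose an index $o$ and put $h=G_I(\cdot,o)$. This vector is finite, since $M_I^k(o,j)h_j\le G_I(o,o)$. It satisfies $M_Ih=h-e_o$. On that component let $b=\sum_k2^{-k}M_I^kh\le2h$. Then $b-M_Ib=\sum_k2^{-k}M_I^ke_o>0$.

For the second claim take $b=\sum_kz^{-k}M_I^ku$, with $u\in\ell^2(I)$ strictly positive. ∎

**Lemma 6.** *Let the system be tight. Suppose that $b_j>0$, $\varepsilon_j>0$ and $(M_Ib)_j\le(1-2\varepsilon_j)b_j$ for $j\in I$. Then there are variables $w_j$ with $|w_j|\le1$ such that, with $v_j=-P_j(w_j)$,*

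$$\sum_{j\in I}H_jw_j\ge0\ \text{ in every state},\qquad 2v_j\ge P_j(w_j^2)+\varepsilon_j. \tag{14}$$

*Proof.* List the patterns that meet $I$ as $S_1,S_2,\dots$. Partition $\Omega_{S_l}$ into finitely many cells $B$, so finely that
$$\sum_B\sqrt{P_i(B)P_j(B)}\le\rho_{S_l}(i,j)+2^{-l}\varepsilon_jb_j/b_i\qquad(i,j\in S_l\cap I).$$
A common refinement achieves this for all the finitely many pairs.

On a cell $B$ with pattern $S$, put $x_j=b_j\sqrt{P_j(B)}$, and let $\bar x$ be the average of the $x_j$ over $j\in S\cap I$. The choice of partitions gives

$$\sum_{B\subseteq H_j}\sqrt{P_j(B)}\;\bar x(B)\le(M_Ib)_j+\varepsilon_jb_j\le(1-\varepsilon_j)b_j. \tag{15}$$

On $B\subseteq H_j$ define
$$w_j=\frac{\bar x-x_j}{\bar x+x_j},$$
with $w_j=0$ if $\bar x=0$. Put $w_j=0$ off $H_j$.

For $x>0$, $y\ge0$ and $w=(y-x)/(y+x)$, we have

$$\frac yx-1=2w+\frac{2w^2}{1-w}\ge2w+w^2. \tag{16}$$

Apply (16) with $(x,y)=(x_j,\bar x)$ on the cells with $P_j(B)>0$. By tightness these cells have total probability 1, so $P_j$-expectations are sums over them. Using (15),
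$$P_j(2w_j+w_j^2)\le\frac1{b_j}\sum_{B\subseteq H_j}\sqrt{P_j(B)}\;\bar x(B)-1\le-\varepsilon_j .$$
This is the second part of (14).

On a cell with $\bar x>0$, apply (16) with $(x,y)=(\bar x,x_j)$ to get $x_j/\bar x-1\ge-2w_j$. The left sides sum to zero over $j\in S\cap I$, which gives the first part of (14). On the remaining cells that part is trivial. ∎

## Appendix B. Proofs of results

### B.1. Proof of Lemma 1

By (3), $-P_j(D_j)=\psi>0$ and $\operatorname{Var}_j(D_j)=a^2\operatorname{Var}_j(X_j)$. If $f_j\operatorname{Var}_j(X_j)\le U$, then (4) gives $a^2\operatorname{Var}_j(X_j)\le2U\psi$. This is trivial when the variance is zero.

### B.2. Proof of Theorem 1

*(1.2) implies (1.1)* by Lemma 1.

*(1.1) implies (1.3).* Suppose that $I$ is nonempty and $G_I(j,j)<\infty$ for every $j\in I$. Lemmas 5 and 6 give variables $w_j$ satisfying (14). For $j\in I$ put $X_j=w_j/\sqrt{2v_j}$. Then $\operatorname{Var}_j(X_j)\le1$ and $P_j(X_j)=-v_j/\sqrt{2v_j}$. For $j\notin I$ put $X_j=0$.

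Let the rival forecast $0$ for every variable. Its advantage is zero for $j\notin I$, and for $j\in I$ it is
$$D_j=\frac{(w_j+v_j)^2-w_j^2}{2v_j}=w_j+\frac{v_j}2 .$$
By (14), the total advantage is positive on $\bigcup_{j\in I}H_j$. It is zero elsewhere. So (1.1) fails.

*(1.3) implies (1.4).* Put $J_0=J$. If $J_\alpha$ is nonempty, (1.3) and Lemma 4 give a recurrent block $E_\alpha\subseteq J_\alpha$ with $P_i(H_j)=0$ for $i\in E_\alpha$ and $j\in J_\alpha\setminus E_\alpha$. Put $J_{\alpha+1}=J_\alpha\setminus E_\alpha$, and take intersections at limit ordinals. Since $J$ is countable, the process exhausts it at a countable ordinal.

*(1.4) implies (1.2).* Suppose that a rival has nonnegative total advantage in every state. Let $\alpha$ be least such that $q_o\ne p_o$ for some $o\in E_\alpha$, and put $I=\bigcup_{\beta\ge\alpha}E_\beta$. The clipped advantages of Lemma 2 vanish for $j\notin I$. They satisfy the hypotheses of Lemma 3 with $\varepsilon=0$, and $s_o'>0$. Hence $G_I(o,o)<\infty$. This contradicts Lemma 4.

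### B.3. Proofs of Theorem 2 and Corollary 1

*(2.1) implies (2.2)* by Lemma 1.

*(2.2) implies (2.3).* The clipped advantages are uniformly bounded, have $P_j(D_j')\le0$, and have a uniformly positive sum. Take $X_j=D_j'$ in (1).

*(2.3) implies (2.1).* Rescale so that $|X_j|\le1$, and let $Y\ge\varepsilon>0$. The rival forecasts $P_j(X_j)+t$, with $t=\varepsilon/n$, have total advantage $2tY-t^2N\ge t\varepsilon$.

*(2.3) is equivalent to (2.4).* A variable with positive infimum cannot have expectation zero. Conversely, the sums (1) form a linear space of variables. If none has positive infimum, then each has nonnegative supremum. By the Hahn–Banach theorem, the zero functional on this space extends to a linear functional $P$ on all variables with $P(X)\le\sup X$. Such a functional is a probability, and it satisfies the law of total previsions.

*(2.2) implies (2.5).* Apply Lemmas 2 and 3 with $I=J$, using $N\le n$.

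*(2.5) implies (2.3) for tight systems.* Lemmas 5 and 6 give (14) with $\varepsilon_j$ equal to a constant $\varepsilon>0$. Then $\sum_jH_j[w_j-P_j(w_j)]\ge\varepsilon/2$.

For Corollary 1, give the added pair the index $0$. If $P$ violates the law, there is a sum $Y$ of the form (1) with $P(Y)>0$. With $X_0=-Y$ we have $[X_0-P(X_0)]+Y=P(Y)$ in every state. So the enlarged system satisfies (2.3), and hence (2.1). In particular it violates (1.1).

If the original system violates (1.4), it violates (1.1). So does the enlarged system, because a rival may leave the unconditional forecast unchanged.

Finally, suppose that the law and (1.4) both hold. Take a regular scheme for the enlarged system, and a rival with nonnegative total advantage. Its clipped advantages satisfy
$$0\le P(D_0')+P\Big(\sum_{j\in J}H_jD_j'\Big)=P(D_0')+P\Big(\sum_{j\in J}H_jP_j(D_j')\Big)\le P(D_0').$$
By Lemma 2, $q_0=p_0$. The remaining reports then contradict (1.2) for the original system. So (1.2) holds for the enlarged system, and it implies (1.1) by Lemma 1.

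### B.4. Proof of Theorem 3

The system is tight. Scheme (B) is regular: with $a_\eta,\psi_\eta$ as in (3) for the event $\{\eta\}$, (4) gives
$$\operatorname{Var}_j(D_j)\le\sum_\eta a_\eta^2\le2U\sum_\eta\psi_\eta=-2U\,P_j(D_j).$$

By positivity and connectedness, the only block $E$ that can occur in Lemma 4 with $I=J$ is $J$ itself. So either $J$ is a recurrent block and every $G(j,j)$ is infinite, or every $G(j,j)$ is finite.

In the first case, Lemmas 2 and 3 exclude a rival that is at least as good in every state. The same lemmas show that uniform dominance implies $\|M\|<1$.

In the second case, take $b$ from Lemma 5, with $Mb\le zb$ if $\|M\|<z<1$. We construct the rival separately for the two ways of scoring.

Under (L), put $x_j(\omega)=b_j\sqrt{p_j(\omega)}$, and let $\bar x(\omega)$ be the average of these numbers over $j\in S(\omega)$. By (9),
$$q_j(\omega)=\frac{\sqrt{p_j(\omega)}\;\bar x(\omega)}{(Mb)_j}$$
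is a probability vector on $H_j$. Its total advantage is
$$\sum_{j\in S(\omega)}\log\frac{\bar x(\omega)}{x_j(\omega)}+\sum_{j\in S(\omega)}\log\frac{b_j}{(Mb)_j}.$$
The first sum is nonnegative by the inequality of arithmetic and geometric means. The second is positive, and is at least $\log(1/z)$ when $Mb\le zb$.

Under (B), take $w_j$ from Lemma 6 and put $t=\delta/(2U)$. Choose the rival forecast of $\{\eta\}$ given $H_j$ so that its stake in (3) is $tw_j(\eta)$. We have $\sum_\eta w_j(\eta)^2\le P_j(w_j^2)/\delta\le2v_j/\delta$. So (3) and (4) give, on $H_j$,
$$D_j\ge tw_j+tv_j-\frac{Ut^2v_j}{\delta}=t\Big(w_j+\frac{v_j}2\Big).$$
By (14) the total advantage is positive. It is uniformly positive when $Mb\le zb$, since $\varepsilon_j$ can then be taken constant. This proves (3.1) and (3.2).

For (3.3), let $q$ be the dominating rival constructed under (L). Put $\Pi_\omega(q)=\prod_{j\in S(\omega)}q_j(\omega)$. The lists of nonnegative vectors with sums at most 1 form a compact set in the product topology, and each $\Pi_\omega$ is continuous on it with values in $[0,1]$. Fix positive summable weights $u_\omega$. Choose $q^*$ to maximize $\sum_\omega u_\omega\Pi_\omega$ subject to $\Pi_\omega(q^*)\ge\Pi_\omega(q)$ for all $\omega$.

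Each $q_j^*$ is strictly positive on $H_j$. It sums to 1, since otherwise rescaling would increase the objective. By maximality, $q^*$ is not simply dominated. By (3.1), $J$ is a recurrent block for $q^*$. Finally, $q^*$ is at least as good as $q$ in every state, so it simply dominates $p$.

### B.5. Proof of Corollary 2

Let $\Delta$ be the degree of the graph and $W$ the transition matrix of simple random walk. The chain of states has matrix $(1+W)/2$, which is recurrent exactly when $W$ is. Put $A(j,\omega)=H_j(\omega)/\sqrt{2\Delta}$. Then $M=AA^*$ and $A^*A=(1+W)/2$. Since $W$ has nonnegative entries, $\|M\|=(1+\|W\|)/2$.

We use two classical theorems, both proved in Woess (2000). By Varopoulos's theorem, simple random walk on an infinite finitely generated group is recurrent if and only if the group has a subgroup of finite index isomorphic to $\mathbb Z$ or $\mathbb Z^2$. By Kesten's theorem, $\|W\|=1$ if and only if the group is amenable. The corollary now follows from Theorem 3.
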